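\documentclass[envcountsect,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,proof}

\newcommand{\D}{\mathrm{D}}
\newcommand{\gap}{\square}
\newcommand{\vv}[1]{\overrightarrow{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\unlink}{\mathsf{unlink}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}

\begin{document}
\title{Power of Displacement Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lambek grammars generate exactly the context-free languages. The displacement calculus ($\D$) extends the Lambek calculus to strings with gaps, and no such description has been known for its grammars. In this paper we give one: displacement grammars generate exactly the languages accepted in linear time by bracket automata. These are nondeterministic machines that rewrite a well-bracketed word at arbitrary places. The main tool resembles a construction for the hypergraph Lambek calculus: sequents are treated as graphs, many derivations are laid over one carrier, and ``balloons'' keep them apart. It follows that types with at most two gaps suffice for every displacement language, that these languages are closed under intersection, and that they include all multiple context-free languages. Besides, their complexity is determined up to a logarithmic factor: the class contains $\NTIME(n)$ and is contained in $\NTIME(n\log n)\cap\DSPACE(n)$.
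\end{abstract}

\section{Introduction}

The Lambek calculus \cite{Lambek} is a logic of concatenation. A grammar based on it assigns types to letters and accepts a word if the corresponding sequent is derivable. By the theorem of Pentus \cite{Pentus}, such grammars generate only context-free languages, which is not enough for linguistics.

The displacement calculus $\D$ of Morrill, Valent\'in and Fadda \cite{MVF} is one of the principal answers to this limitation. Its types denote strings with gaps, which can be wrapped around each other. Several lower bounds on the power of its grammars have been found. They generate permutation closures of context-free languages \cite{MV} and well-nested multiple context-free languages \cite{Wijnholds}. Recently Moot \cite{Moot} showed that they generate the class $\mathit{CS}_{\mathit{LIN}}$ of languages of linear-time context-sensitive grammars, which contains an NP-complete language \cite{Book}. The upper bound recorded in \cite{Moot} is the class of context-sensitive languages; membership in NP follows from cut elimination. Moot names finding a tight upper bound, for $\D$ and for two related formalisms, as an important open question.

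The second line of research behind this work is the hypergraph Lambek calculus of Pshenitsyn \cite{HL}. There an antecedent is a graph, and inference rules are replacements in this graph. In order to generate intersections of languages, \cite{HL} uses a product (``ersatz conjunction'') to lay several derivations over the same nodes. A derivation does not remove a node it has used but ties an auxiliary edge, a ``balloon'', to it. Collecting the balloons afterwards certifies that the layers have behaved properly. Later, hypergraph Lambek grammars were shown to be equivalent to linear-time graph rewriting \cite{HLpower}; see also \cite{MILL}. That equivalence does not transfer to $\D$. A graph rewriting system can connect arbitrary nodes, while a sequent of $\D$ is linearly ordered, and its dependencies cannot cross.

Our goal is to answer Moot's question for $\D$. We introduce a machine with three simple instructions, which obeys these restrictions, and prove that in linear time it accepts exactly the displacement languages (Theorem~\ref{th_main}). The hard direction is to simulate a branching derivation on a single word, since copying even the smaller premise of each rule may take $n\log n$ steps. We draw sequents as graphs (cf.\ \cite{HL}), leave them interleaved on one carrier, and use balloons to certify that no branch has touched another one. We then derive the collapse of the hierarchy by the number of gaps, closure properties, and the bounds $\NTIME(n)$ and $\NTIME(n\log n)\cap\DSPACE(n)$. They improve both of the previous bounds.

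\section{Preliminaries: the displacement calculus}

The empty word is denoted by $\Lambda$. All languages, including those in complexity classes, are considered without it. Complexity classes refer to multitape Turing machines and ignore constant factors. A word is \emph{balanced} if its brackets $\langle,\rangle$ are correctly nested; two matching brackets are called \emph{partners}.

\subsection{Types and sequents}

We fix a symbol $\gap$ called the \emph{gap}. The \emph{sort} of a word is the number of gaps in it. Let $\alpha\circ_0\beta=\alpha\beta$. For $k\ge1$, let $\alpha\circ_k\beta$ be the result of replacing the $k$-th gap of $\alpha$ by $\beta$.

\begin{definition}
Primitive types (each has a fixed sort), $I$ (of sort $0$) and $J$ (of sort $1$) are types. Let $A,B,C$ be types of sorts $i,j,l$. If $k=0$ and $l=i+j$, or if $1\le k\le i$ and $l=i+j-1$, then $A\odot_kB$, $A\downarrow_kC$ and $C\uparrow_kB$ are types of sorts $l$, $j$ and $i$ respectively.
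\end{definition}
For $k=0$ these types are written as $A\cdot B$, $A\backslash C$, $C/B$. The index $k=1$ of a connective is omitted.

\begin{definition}
\emph{Configurations} are the words given by the grammar
$$\Gamma::=\Lambda\mid\gap\mid A\langle\Gamma\rangle\dots\langle\Gamma\rangle\mid\Gamma\Gamma,$$
where a type $A$ of sort $j\ge0$ is followed by $j$ bracketed configurations. A \emph{sequent} $\Gamma\to E$ consists of a configuration and a type of the same sort.
\end{definition}
We put $\vv A=A\langle\gap\rangle\dots\langle\gap\rangle$. If $\Gamma=\gamma_0\gap\gamma_1\dots\gap\gamma_j$ has sort $j$, then $\Delta[\Gamma]$ denotes a configuration
\begin{equation}\label{eq_context}
x\,\gamma_0\,\Delta_1\,\gamma_1\dots\Delta_j\,\gamma_j\,y,
\end{equation}
where $x\gap y,\Delta_1,\dots,\Delta_j$ are configurations.

\begin{remark}\label{rem_legal}
Call a position in a configuration \emph{legal} if it is not followed by $\langle$. A factorization (\ref{eq_context}) of a configuration presents it as $\Delta[\Gamma]$ if and only if the following holds: all the cuts are at legal positions, the factors $\Delta_i$ and $\gamma_0\Delta_1\dots\Delta_j\gamma_j$ are balanced, and no $\gamma_i$ contains a gap.
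\end{remark}

\subsection{Axioms and rules}

The axioms of $\D$ are $\vv A\to A$, $\Lambda\to I$ and $\gap\to J$. The rules are the following:
$$
\infer[(\downarrow\to)]{\Delta[\Gamma\circ_k\vv{A\downarrow_kC}]\to E}{\Gamma\to A&\Delta[\vv C]\to E}
\qquad
\infer[(\to\downarrow)]{\Gamma\to A\downarrow_kC}{\vv A\circ_k\Gamma\to C}
$$
$$
\infer[(\uparrow\to)]{\Delta[\vv{C\uparrow_kB}\circ_k\Gamma]\to E}{\Gamma\to B&\Delta[\vv C]\to E}
\qquad
\infer[(\to\uparrow)]{\Gamma\to C\uparrow_kB}{\Gamma\circ_k\vv B\to C}
$$
$$
\infer[(\odot\to)]{\Delta[\vv{A\odot_kB}]\to E}{\Delta[\vv A\circ_k\vv B]\to E}
\qquad
\infer[(\to\odot)]{\Gamma\circ_k\Gamma'\to A\odot_kB}{\Gamma\to A&\Gamma'\to B}
$$
$$
\infer[(I\to)]{\Delta[I]\to E}{\Delta[\Lambda]\to E}
\qquad
\infer[(J\to)]{\Delta[\vv J]\to E}{\Delta[\gap]\to E}
$$
The \emph{cut} rule, which infers $\Delta[\Gamma]\to E$ from $\Gamma\to A$ and $\Delta[\vv A]\to E$, is admissible \cite{MVF}.

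\begin{definition}
A \emph{$\D$-grammar} consists of an alphabet $\Sigma$, a type $S$ of sort $0$, and a finite relation $\triangleright$ between letters and types of sort $0$. It generates the nonempty words $a_1\dots a_n$ for which there are $T_i$ such that $a_i\triangleright T_i$ and $\D\vdash T_1\dots T_n\to S$. It is a \emph{$\D_k$-grammar} if all subtypes of its types have sort at most $k$. The corresponding classes of languages are denoted by $\mathcal D$ and $\mathcal D_k$.
\end{definition}

\begin{example}\label{ex_lex}
Let $s,a,F$ have sort $0$, and let $T=((s/F)\uparrow a)\downarrow s$. From $\Gamma\,a\,\Gamma'F\to s$ we obtain $\Gamma\,a\,\Gamma'\to s/F$, then $\Gamma\,\gap\,\Gamma'\to(s/F)\uparrow a$, and finally $\Gamma\,T\,\Gamma'\to s$. Thus, from bottom to top, $T$ leaves $a$ in its place and sends $F$ to the end of the antecedent. Up to symmetry, this type is taken from \cite{Moot}.
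\end{example}

\section{Bracket Automata}

\subsection{Definition and the main theorem}

\begin{definition}
A \emph{bracket automaton} has a finite set of states, including $q_0\ne q_f$, a finite alphabet $\Theta\supseteq\Sigma$, and finitely many instructions $(q,o,q')$ with $q\ne q_f$. Its tape is a balanced word over $\Theta\cup\{\langle,\rangle\}$. An instruction changes the state from $q$ to $q'$ and applies the operation $o$, which is one of the following:
$$
\begin{array}{l@{\qquad}l@{\quad}l}
\rew(u,v;u',v'):& x\,u\,y\,v\,z\ \mapsto\ x\,u'\,y\,v'\,z;&\\
\link(X,Y):& x\,X\,y\,Y\,z\ \mapsto\ x\,\langle y\rangle\,z,&\text{where $y$ is balanced};\\
\unlink(X,Y):& x\,\langle y\rangle\,z\ \mapsto\ x\,X\,y\,Y\,z,&\text{where $y$ is balanced}.
\end{array}
$$
Here $u,v,u',v'\in\Theta^*$ and $X,Y\in\Theta$, while $x,y,z$ are chosen nondeterministically. A word $w\in\Sigma^+$ is \emph{accepted} if some run leads from $(q_0,w)$ to $(q_f,\Lambda)$. The automaton works in \emph{linear time} if, for some $c$, each accepted word $w$ has such a run with at most $c|w|$ steps.
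\end{definition}
The first operation resembles a scattered context rule \cite{GH}. We abbreviate $\rew(u,\Lambda;u',\Lambda)$ as $\rew(u;u')$.

\begin{example}
An automaton that repeats the cycle $\rew(a;\Lambda)$, $\rew(b;\Lambda)$, $\rew(c;\Lambda)$ accepts the words with equally many letters $a$, $b$ and $c$.
\end{example}

\begin{theorem}\label{th_main}
The following are equivalent for a language $L$:
\begin{enumerate}
\item $L$ is generated by a $\D$-grammar;
\item $L$ is generated by a $\D_2$-grammar;
\item $L$ is accepted by a bracket automaton in linear time.
\end{enumerate}
\end{theorem}
The implication $2\Rightarrow1$ is trivial. We prove $3\Rightarrow2$ in Section~\ref{sec_lower} and $1\Rightarrow3$ in Section~\ref{sec_upper}.

\subsection{Some remarks regarding programming}\label{sec_prog}

We describe automata by \emph{routines}. A run of a routine gets stuck when a check fails; a run that reaches the end is \emph{successful}. Different data structures occupy different factors of the tape and use disjoint alphabets. The following tools are available.

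\paragraph{Turing tapes.} A Turing tape is a factor with end letters and one marked cell. A step of a multitape machine takes $O(1)$ operations $\rew(u;u')$. The first instruction creates all the data structures at one place, followed by a letter $H$. Input letters are affected only by the operations $\rew(Ha;H)$. Since the tape has to become empty, in an accepting run $H$ reads the whole input from left to right.

\paragraph{Markers.} A marker is a letter that occurs only once. In $O(1)$ steps a routine can put a marker at an arbitrary place (a \emph{jump}), compare the positions of two markers, or move a marker across a neighbouring symbol and read that symbol. To cross a bracket, it unlinks some pair, checks that one of the two new letters is next to the marker, crosses this letter, and links the pair again. In the same way it can verify that the brackets next to two markers are partners, remove them, or create a pair of partners at two marked places if the factor between them is balanced.

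\paragraph{Random access.} A memory of $O(p)$ registers with $O(\log p)$ bits each is a list of records (address, content), one for each address. To access a register, a routine jumps to some record and checks its address. Thus a usual operation on registers (copying, comparison, addition) costs $O(\log p)$ steps.

\section{Conversion of Automata into Grammars}\label{sec_lower}

As in \cite{HL}, we turn rules into types with division and attach several types to one letter by a product. Attaching boundedly many rewriting rules to each letter is due to Pshenitsyn \cite{HLpower,MILL}; Moot \cite{Moot} showed how to move such rules around in $\D$. We add states, order tests and brackets.

Let an automaton work in time $cn$. We regard its letters, its states other than $q_f$, and new symbols $b,d,e$ as primitive types of sort $0$. The state $q_f$ stands for $I$. Let $K=b\uparrow e$; this type has sort $1$. For a tape $x$, let $\bar x$ be the configuration obtained by writing $K$ before each $\langle$. For $u\in\Theta^*$, let $\pi(u)$ be the product ($\cdot$) of its letters; an empty product is $I$.

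For each instruction $\iota=(q,o,q')$ we define a type $P_\iota$ of sort $0$.
\begin{itemize}
\item If $o=\rew(u,v;u',v')$, then
$$P_\iota=\big(((q'\uparrow\pi(v'))\uparrow\pi(u'))\odot\pi(u)\big)\odot\pi(v).$$
\item If $o=\link(X,Y)$, let $U=(X\cdot J)\cdot Y$ and $V=K$. If $o=\unlink(X,Y)$, exchange $U$ and $V$. In both cases,
$$G_\iota=U\backslash(V\cdot d),\qquad P_\iota=\big(((q'\uparrow I)\odot d)\uparrow G_\iota\big)\odot I.$$
\end{itemize}
Let $F_\iota=P_\iota\backslash q$. The grammar $Gr$ has $S=q_0$ and
$$a\triangleright((q_0/F)\uparrow a)\downarrow q_0$$
for each $a\in\Sigma$ and each product $F$ of at most $c$ types $F_\iota$. It is a $\D_2$-grammar.

\begin{proposition}
$Gr$ generates every accepted word.
\end{proposition}
\begin{proof}
Let $\iota$ lead from $(q,x)$ to $(q',x')$, and let $\Phi$ be a sequence of types of sort $0$. We claim that $\bar x\,\Phi\,F_\iota\to q$ is derivable from $\bar x'\,\Phi\to q'$. We argue from bottom to top. The rule $(\downarrow\to)$ gives $\bar x\,\Phi\to P_\iota$.

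For $\rew$, two applications of $(\to\odot)$ replace $v$ and $u$ by gaps. Two applications of $(\to\uparrow)$ fill them with $\pi(u')$ and $\pi(v')$, and left rules unfold these products.

For $\link$ and $\unlink$, the rules $(\to\odot)$ and $(\to\uparrow)$ insert $G_\iota$ right after the factor $X\bar yY$ or $K\langle\bar y\rangle$ that is to be changed. We apply $(\downarrow\to)$ to $G_\iota$ with the left premise $X\gap Y\to U$ or $\vv K\to U$. This replaces the factor and $G_\iota$ by $(V\cdot d)\langle\bar y\rangle$. Left rules unfold the latter to $K\langle\bar y\rangle d$ or $X\bar yYd$ respectively. Finally, $(\to\odot)$, $(\to\uparrow)$ and $(I\to)$ remove $d$. The claim is proved.

Let $\iota_1,\dots,\iota_t$ be an accepting run on $w$ with $t\le c|w|$. Starting with $\Lambda\to I$, we derive $w\,F_{\iota_t}\dots F_{\iota_1}\to q_0$. We group the types $F_{\iota_i}$ into $|w|$ consecutive products of at most $c$ factors and apply Example~\ref{ex_lex} once for each letter.
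\qed
\end{proof}

\begin{proposition}
Every word generated by $Gr$ is accepted.
\end{proposition}
\begin{proof}
We use a model consisting of sets of words (cf.\ \cite{Valentin}). Take a new letter $g_\iota$ for each instruction with $\link$ or $\unlink$. Consider balanced words over $\Theta$, brackets, $\gap,d,e$ and these letters. Define a relation $\rightsquigarrow$ by
$$
xXyYg_\iota z\rightsquigarrow x\langle y\rangle dz
\qquad\text{or}\qquad
x\langle y\rangle g_\iota z\rightsquigarrow xXyYdz,
$$
according to the operation of $\iota$; here $y$ is balanced. This relation is preserved when we fill gaps with balanced words or put a word into a context. A set is \emph{closed} if it contains all $\rightsquigarrow$-predecessors of its elements. Every set of words without $d$ is closed, and so is $\{d\}$.

We assign to each type a closed set of words of the same sort. Let $\sem p=\{p\}$ for $p\in\Theta\cup\{d,e\}$, $\sem b=\{\langle e\rangle\}$, $\sem I=\{\Lambda\}$ and $\sem J=\{\gap\}$. Let $\sem q$ be the set of tapes $x$ such that $(q_f,\Lambda)$ is reachable from $(q,x)$; this agrees with $q_f=I$. Let $\sem{A\odot_kB}$ be the closure of $\sem A\circ_k\sem B$, and let
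$$
\sem{A\downarrow_kC}=\{\beta\mid\sem A\circ_k\beta\subseteq\sem C\},\qquad
\sem{C\uparrow_kB}=\{\alpha\mid\alpha\circ_k\sem B\subseteq\sem C\}.
$$
For configurations, $\Lambda$, $\gap$ and concatenation are interpreted by themselves. The set $\sem{A\langle\Gamma_1\rangle\dots\langle\Gamma_j\rangle}$ consists of the words of $\sem A$ with the $i$-th gap filled by a word of $\sem{\Gamma_i}$ for each $i$.

If $\D\vdash\Gamma\to E$, then $\sem\Gamma\subseteq\sem E$. Indeed, $\sem{\Gamma\circ_k\Gamma'}=\sem\Gamma\circ_k\sem{\Gamma'}$, and $\sem{\Delta[\Gamma]}$ is monotone in $\sem\Gamma$. This covers all rules except $(\odot\to)$. For that rule, each word of $\sem{\Delta[\vv{A\odot_kB}]}$ rewrites to a word of $\sem{\Delta[\vv A\circ_k\vv B]}$, and $\sem E$ is closed.

Now we check that $\sem{P_\iota}\subseteq\sem q$. For $\rew$, the set $\sem{P_\iota}$ consists of the words $xuyvz$ with $xu'yv'z\in\sem{q'}$, as required. For the other operations, note that $\sem K=\{\langle\gap\rangle\}$ and $\sem{(X\cdot J)\cdot Y}=\{X\gap Y\}$, hence $g_\iota\in\sem{G_\iota}$. Since $\sem q$ is closed, it suffices to prove that $\alpha\circ_1\Lambda\in\sem q$ for every $\alpha\in\sem{((q'\uparrow I)\odot d)\uparrow G_\iota}$. For such $\alpha$ we have
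$$\alpha\circ_1g_\iota\rightsquigarrow^*\beta\circ_1d\quad\text{for some $\beta$ with }\beta\circ_1\Lambda\in\sem{q'}.$$
Each step turns one $g$-letter into $d$, and the last word has one $d$ and no $g$-letters. So there is exactly one step, and it uses the displayed $g_\iota$. Therefore $\iota$ leads from $(q,\alpha\circ_1\Lambda)$ to $(q',\beta\circ_1\Lambda)$, and $\alpha\circ_1\Lambda\in\sem q$.

It follows that $\Lambda\in\sem{F_\iota}$, so $\Lambda\in\sem F$ and $\sem{q_0/F}\subseteq\sem{q_0}$ for each product $F$. Thus $a\triangleright T$ implies $a\in\sem T$. Consequently, every generated word lies in $\sem{q_0}$.
\qed
\end{proof}

\begin{remark}\label{rem_D1}
For $\rew(u;u')$ both proofs work with $P_\iota=(q'\uparrow\pi(u'))\odot\pi(u)$. Hence an automaton having only such operations yields a $\D_1$-grammar.
\end{remark}

\section{Conversion of Grammars into Automata}\label{sec_upper}

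We would like to search for a derivation from bottom to top without moving any material. Then the premises of a rule remain interleaved on the tape, and after many rules the current sequent is scattered over many intervals. A jump may land in a sequent of another branch, and finding this out directly is too expensive. We first solve this problem in an abstract setting.

\subsection{Boards}

\begin{definition}
A \emph{board} is a finite row of \emph{slots}. A slot has a label and three \emph{ports} (left, middle, right), so all ports are linearly ordered. Some pairs of ports are joined by \emph{arcs}. A port belongs to at most one arc, and arcs do not cross.
\end{definition}

\begin{definition}
A \emph{board program} has a nondeterministic finite control, finitely many labels and heads, and one-way input and output tapes. It is executed by \emph{processes}; each has a state and a set $Z$ of slots, its \emph{zone}. A run starts with one process, whose zone is a whole board of any length with blank labels and no arcs. In one move a process can
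\begin{enumerate}
\item read an input symbol or write an output symbol;
\item put a head on any slot of its zone;
\item read or change a scanned label, or compare the positions of two heads;
\item verify, remove or add an arc between given ports of scanned slots (it gets stuck if the result is not a board);
\item stop;
\item \emph{split}. Its heads have to scan slots $l_1<r_1<\dots<l_{2h}<r_{2h}$. For each $i$ it chooses a cut point $p_i$ between $l_i$ and $r_i$. Let $R$ be the set of slots in the intervals $(p_1,p_2),\dots,(p_{2h-1},p_{2h})$. The process is replaced by an \emph{inner} child with the zone $Z\cap R$ and an \emph{outer} child with the zone $Z\setminus R$.
\end{enumerate}
Children start in prescribed states with no heads on the board. The inner child and all its descendants run before the outer child. A run is \emph{complete} if every process stops or splits.
\end{definition}

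\subsection{Balloon lemma}

\begin{lemma}[balloon lemma]\label{lem_balloon}
For each board program there is a routine with the following properties.
\begin{enumerate}
\item[(a)] The input and the output of any successful run of the routine are those of a complete run of the program.
\item[(b)] A complete run with $m$ slots, $t$ moves and $s$ splits is simulated by a successful run with $O(m+t+s\log^3(s+2))$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Stage 1: layout.} The routine writes down a board. A slot is a label followed by three symbols: a letter for a free port, a bracket for an end of an arc. Heads are recorded in labels. By Section~\ref{sec_prog}, moves 1, 3 and 4 take $O(1)$ steps.

While writing the board, the routine puts \emph{fences} at both ends and between some slots, and it numbers them consecutively in binary. The stretch between two neighbouring fences is a \emph{plot}. A plot with a given number is found by jumping to its fences and checking their numbers. Only fences may be chosen as cut points, so each zone is a union of plots. The numbers of the plots of a process are stored in a balanced search tree in random access memory.

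At a split the routine calls one child \emph{light} and the other \emph{heavy}. The plots of the light child are the plots of the parent in a bounded number of ranges. They are moved one by one to a new search tree, and the heavy child inherits the rest. This is the heavy path technique of \cite{ST}. It remains to implement move 2.

\textbf{Stage 2: tickets and balloons.} Each plot has a unary counter next to its left fence, initially zero. There is also one global stack of tokens and delimiters. Initially all plots are closed. We use three actions.
\begin{itemize}
\item To \emph{open} a plot, repeat the following any number of times: insert a \emph{ticket} immediately before some slot between its fences, increase its counter, and push a token.
\item To \emph{put a head}, jump to any slot of the board that has a ticket before it. Erase the ticket, write a \emph{balloon} immediately after the slot, and pop a token.
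\item To \emph{close} a plot, repeat the following until its counter is zero: erase a balloon between its fences and decrease the counter.
\end{itemize}
The counter always equals the number of tickets and balloons in the plot. Hence \emph{a closed plot contains no tickets}.

\textbf{Stage 3: schedule.} We define two recursive procedures; recursion uses a separate stack.
\begin{itemize}
\item $\Start(\psi)$ pushes a delimiter, opens all plots of $\psi$, and calls $\Run(\psi)$. Then it pops the top of the stack, which must be a delimiter.
\item $\Run(\varphi)$ performs the moves of $\varphi$. If $\varphi$ stops, it closes all plots of $\varphi$. If $\varphi$ splits, it closes all plots of the light child and then treats the inner and the outer child in this order. It calls $\Start$ for the light child and $\Run$ for the heavy one.
\end{itemize}
The routine calls $\Start$ for the initial process and finally erases its data.

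\textbf{Proof of (a).} Consider a successful run. By induction, a call for a process opens and closes only plots of this process and leaves all of them closed. We have to show that every head is put within the proper zone.

Consider a call $\Start(\psi)$. It restores the stack of tokens, so as many tickets are erased during the call as are inserted during it. Each inserted ticket lies in a plot of $\psi$, which is closed at the end, so this ticket is erased during the call. Therefore, \emph{no other ticket is erased during the call}.

Let $\varphi$ lie on the \emph{heavy path} of $\psi$, which consists of $\psi$, its heavy child, and so on. By the above, a ticket used by $\varphi$ lies in a plot of $\psi$. A plot of $\psi$ that is not a plot of $\varphi$ belongs to the light child of an earlier process of the path. It was closed when that process split. If it has been reopened since, this happened within a call that has already ended. So it is closed and has no tickets. Hence $\varphi$ puts heads only on slots of its zone.

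\textbf{Proof of (b).} We put inner fences exactly at the cut points of the given run, so there are $p=O(s+1)$ plots. We call a child with at most half of the parent's plots light. In $\Start(\psi)$ we insert one ticket before a slot for each time a process on the heavy path of $\psi$ puts a head on it.

When such a process $\varphi$ moves, $\Start(\psi)$ is the innermost unfinished call of $\Start$. Thus the required ticket and token are available. When the plots of the light child of $\varphi$ are closed, all their tickets have become balloons, because later processes of the path do not own these plots. The same holds for the plots of the last process. So no check fails.

Tickets, balloons and tokens cost $O(t)$ steps in total. Each plot belongs to at most $\log_2p$ light children, so it is moved, opened and closed $O(\log(p+1))$ times. Each such event, as well as each split, takes $O(\log(p+1))$ register operations of cost $O(\log(p+1))$. Writing and erasing the data takes $O(m+p\log(p+1))$ steps. The bound follows.
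\qed
\end{proof}

\subsection{Sequents as graphs}

We fix a finite set $\mathcal T$ of types closed under subtypes and consider only sequents over $\mathcal T$. Constants may depend on $\mathcal T$.

It is convenient to have only one branching rule. The calculus $\D'$ has the axioms and the one-premise rules of $\D$, the cut rule, the axioms $\vv A\circ_k\vv B\to A\odot_kB$, and the rules
$$
\infer{\Delta[\vv A\circ_k\vv{A\downarrow_kC}]\to E}{\Delta[\vv C]\to E}
\qquad\qquad
\infer{\Delta[\vv{C\uparrow_kB}\circ_k\vv B]\to E}{\Delta[\vv C]\to E}
$$
Everything in $\D'$ is admissible in $\D$. Conversely, a two-premise rule of $\D$ is obtained from one new rule or axiom and at most two cuts. So the calculi derive the same sequents. Each rule of $\D$ introduces one connective or unit; hence a derivable sequent of length $n$ has a $\D'$-derivation with $O(n)$ nodes. Besides, by induction, a sequent having a $\D'$-derivation with $N$ nodes has length $O(N)$.

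Let $\tau(N)=\lceil\log_2(N+1)\rceil^3$.

\begin{lemma}\label{lem_reduce}
There is a routine that receives a sequent $\sigma$ and outputs a list of sequents, with the following properties.
\begin{enumerate}
\item[(a)] If all sequents output in a successful run are derivable, then so is $\sigma$.
\item[(b)] Let $\sigma$ have a $\D'$-derivation with $N$ nodes. Then some successful run takes $O(N)$ steps, and the sequents it outputs have $\D'$-derivations with at most $\tau(N)$ nodes each and at most $N$ nodes in total.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe a board program and apply Lemma~\ref{lem_balloon} to it.

\textbf{Stage 1: drawings.} We write $\Gamma\to E$ as the word $\#\,\Gamma\,\#_E$. A \emph{drawing} of this word occupies slots $i_1<\dots<i_n$, not necessarily consecutive, labelled by its symbols. The right port of $i_j$ is joined to the left port of $i_{j+1}$, and the middle ports of partner brackets are joined. Arcs of the first kind play the role of nodes of a string graph in \cite{HL}: they make two symbols adjacent, whatever lies between them on the board.

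The initial process draws $\sigma$. It joins each closing bracket to some earlier opening one; only the correct matching can be completed without crossings.

A drawing is a doubly linked list. In $O(1)$ moves a process can pass to a neighbour (guess it and verify the arc), delete a symbol, or insert a symbol using a blank slot. It can locate all gaps, since their number is the sort of $E$. It can also certify that a factor is balanced: it surrounds the factor by two auxiliary symbols, joins their middle ports, and removes this arc.

\textbf{Stage 2: decompositions.} To \emph{decompose} its sequent as in (\ref{eq_context}), a process chooses $2j+2$ positions and checks the conditions of Remark~\ref{rem_legal}. At each position it inserts two adjacent numbered \emph{flags} and removes the arc between them. The drawing falls into $2j+3$ pieces. The pieces $\gamma_i$ form the \emph{inner group}, and the others form the \emph{outer group}. No arc joins different groups.

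Working at the flags, the process can \emph{assemble} the inner group into a drawing of $\Gamma\to A$, for a type $A$ of sort $j$. It can also assemble the outer group into a drawing of $\Delta[\Pi]\to E$, for a fixed configuration $\Pi$ of sort $j$. The flags of the group are deleted at the end of assembling. All this takes $O(1)$ moves.

\textbf{Stage 3: the program.} A process repeatedly chooses one of four actions.
\begin{enumerate}
\item[A.] Output the current sequent, erase its drawing, and stop.
\item[B.] Apply a one-premise rule backwards. A right rule changes $\#_E$ and inserts fixed words at the ends or in place of a gap. For a left rule, decompose the sequent, check that the inner group is the fixed configuration displayed in the conclusion, erase it, and assemble the premise from the outer group.
\item[C.] Choose a type $A$ for a cut and decompose. Walk along one group, outputting the corresponding premise and erasing the group. Assemble the other premise.
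\item[D.] Choose a type $A$ for a cut, decompose, and split with cut points between adjacent flags. Each child finds its flags and assembles its premise.
\end{enumerate}
Zones of coexisting processes are disjoint. Hence, between actions, the nonblank slots in the zone of the running process carry exactly a drawing of its sequent. A complete run thus describes a derivation of $\sigma$ from the sequents that are output. This proves (a).

\textbf{Stage 4: the run for (b).} Call a node of the given derivation \emph{small} if its subtree has at most $\tau(N)$ nodes. We follow the derivation from the root. We use A at a small node. At other nodes we use B for a one-premise rule, C (outputting a small premise) for a cut that has a small premise, and D for the remaining cuts.

The subtrees of the sequents that are output are small and disjoint, so there are $O(N)$ moves. The nodes that are not small form a tree with at most $N/\tau(N)$ leaves. Splits occur at its branching nodes, so $s\le N/\tau(N)$.

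We still have to choose slots so that no addition of an arc fails. Let slots be rational numbers and cut points irrational ones. Draw $\sigma$ on integers. Choose each further slot beside a nonblank slot of the process, closer to it than any other slot or cut point chosen so far. Then the new slot lies in the zone of the process. In the end we take the $O(N)$ slots used as the board.

Say that an arc \emph{separates} two slots if it passes over exactly one of them. We claim that no arc of a waiting process separates two nonblank slots of the running process. Our choice of new slots preserves this. At a split, an arc of the outer group either lies within one $\Delta_i$ or has both ends in the first and the last pieces. So it passes over all slots of the inner group or over none, and the claim holds for the inner child. When the outer child starts, the inner child and its descendants have erased their drawings. The waiting processes are then the same as for the parent, and the claim holds again.

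By the claim, an arc added by the running process crosses no arc of another process. It crosses no arc of its own either, since we follow a correct derivation. So the run is complete. By Lemma~\ref{lem_balloon}, it is simulated in $O(N+s\log^3(s+2))=O(N)$ steps.
\qed
\end{proof}

\subsection{Small sequents}

It remains to handle small sequents. There are few different ones, so we can use a table, as is customary in linear-time algorithms (see e.g.\ \cite{GT}).

\begin{proposition}\label{prop_list}
There is a routine that, given a list of sequents over $\mathcal T$ of total length $n$, has a successful run if and only if all of them are derivable. In this case it has a successful run with $O(n)$ steps.
\end{proposition}
\begin{proof}
The routine applies Lemma~\ref{lem_reduce} to each given sequent, and then once more to each sequent that has been output. Next it guesses a table of sequents and verifies each entry by guessing and checking a derivation on Turing tapes. Finally, for each sequent of the last list, it jumps to an entry of the table and checks that the two coincide. By Lemma~\ref{lem_reduce}(a), success implies that the given sequents are derivable.

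Conversely, let them be derivable. By Lemma~\ref{lem_reduce}(b), both rounds can be done in $O(n)$ steps in such a way that every sequent of the last list has length at most $\ell=O(\tau(\tau(n)))=o(\log n)$. Let the table contain each of these sequents once. It has $2^{O(\ell)}$ entries, and each is verified in time polynomial in $\ell$. This takes $O(n)$ steps in total. The comparisons take time proportional to the length of the last list, which is $O(n)$ too.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th_main}, $1\Rightarrow3$]
Let $\mathcal T$ consist of the subtypes of the types of the grammar. The automaton reads $a_1\dots a_n$, writes a sequent $T_1\dots T_n\to S$ with $a_i\triangleright T_i$, runs the routine of Proposition~\ref{prop_list}, and erases its data.
\qed
\end{proof}

\begin{remark}
In linguistic applications a type of sort $j$ may be assigned to an expression $w_0\gap\dots\gap w_j$ with $w_0\dots w_j\in\Sigma^+$. Such grammars generate the same class. Indeed, a Turing machine can guess a configuration of lexical entries and check in linear time, using a stack, that it spells the input. Then Proposition~\ref{prop_list} applies.
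\end{remark}

\section{Properties of Displacement Languages}

Theorem~\ref{th_main} shows that the hierarchy by the number of gaps collapses.

\begin{corollary}
$\mathcal D_2=\mathcal D_3=\dots=\mathcal D$.
\end{corollary}

Closure properties follow from one general statement.

\begin{theorem}\label{th_closure}
Let $L_1,\dots,L_r\in\mathcal D$. Let a nondeterministic linear-time Turing machine transform its input into a list of pairs $(i,u)$, where $1\le i\le r$ and $u$ is a word. Let $L$ consist of the nonempty inputs for which some accepting run outputs only pairs with $u\in L_i$. Then $L\in\mathcal D$.
\end{theorem}
\begin{proof}
A bracket automaton simulates the machine. For each pair $(i,u)$ it checks that $u\ne\Lambda$ and chooses a sequent for $u$ according to a grammar for $L_i$. Then it uses Proposition~\ref{prop_list}. It works in linear time, so Theorem~\ref{th_main} applies.
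\qed
\end{proof}

\begin{corollary}
$\mathcal D$ is closed under union, intersection, concatenation, positive iteration, shuffle, permutation closure, nonerasing homomorphisms and inverse homomorphisms.
\end{corollary}
\begin{proof}
For intersection the machine outputs $(1,w)$ and $(2,w)$. In the other cases it guesses or computes the relevant words (factors, subwords, a permutation, a preimage, the image) and checks their relation to $w$ in linear time.
\qed
\end{proof}

Wrapping is a well-nested operation, and well-nested multiple context-free languages form a proper subclass of the multiple context-free ones \cite{KS}. Nevertheless, displacement grammars cover the whole class.

\begin{theorem}\label{th_mcfl}
Every multiple context-free language belongs to $\mathcal D_2$.
\end{theorem}
The proof is a direct construction of an automaton; see Appendix~\ref{app_mcfl}.

\section{Algorithmic Complexity}

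A Turing machine cannot jump, so a step-by-step simulation of a bracket automaton takes quadratic time. To do better, we note that a short run touches few symbols, and the rest of the tape can be compressed.

Let us allow tapes to contain three \emph{inert} symbols: a letter $\ast$ and brackets $[\,,]$. No instruction mentions them, but ``balanced'' now refers to both kinds of brackets.

\begin{definition}
Let $\tilde x,\tilde y$ be balanced words with the same sequence of inert symbols. A pair $(x,y)$ is an \emph{expansion} of $(\tilde x,\tilde y)$ if it is obtained by replacing the $i$-th inert symbol, in both words, by the same word $f_i$. We require that $f_i$ is balanced if this symbol is $\ast$, and that $f_if_j$ is balanced if the $i$-th and the $j$-th inert symbols are partners, $i<j$.
\end{definition}

\begin{lemma}\label{lem_compress}
For each automaton there is a constant $C$ such that the following are equivalent for $m\ge1$:
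\begin{enumerate}
\item some run with at most $m$ steps leads from $(q,x)$ to $(q',y)$;
\item $(x,y)$ is an expansion of a pair $(\tilde x,\tilde y)$ of words of length at most $Cm$ such that some run with at most $m$ steps leads from $(q,\tilde x)$ to $(q',\tilde y)$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app_compress}.

\begin{theorem}\label{th_complexity}
$\NTIME(n)\subseteq\mathcal D_1\subseteq\mathcal D\subseteq\NTIME(n\log n)\cap\DSPACE(n)$.
\end{theorem}
\begin{proof}
Turing tapes need only the operations $\rew(u;u')$, so the first inclusion follows from Remark~\ref{rem_D1}.

For the last one, take an automaton working in time $cn$. We verify statement 1 of Lemma~\ref{lem_compress}, for words of length $O(m)$, by halving the run as in Savitch's theorem \cite{Savitch}. For $m\le1$ we check it directly. Otherwise we guess $\tilde x,\tilde y$ of length at most $Cm$ and the words $f_i$, and we check that they give $(x,y)$ as an expansion. Then we guess a state $q''$ and a balanced word $z$ of length at most $C'm$; here $C'$ is $C$ plus the maximal growth of the tape in one step. We verify recursively that $(q,\tilde x)$ leads to $(q'',z)$ in at most $\lceil m/2\rceil$ steps, and that $(q'',z)$ leads to $(q',\tilde y)$ in at most $\lfloor m/2\rfloor$ steps. By the lemma, this procedure is correct.

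The conditions on the words $f_i$ are checked in linear time by matching their brackets on a stack, from left to right. We push a delimiter before each $f_i$ that replaces $\ast$ or $[$, pop a delimiter after each $f_i$ that replaces $\ast$ or $]$, and never match brackets across a delimiter.

Thus a call takes $O(m)$ steps besides its two recursive calls, and the total time is $O(m\log m)$. A deterministic machine can try all guesses in turn, storing $O(m)+O(m/2)+\dots=O(m)$ symbols. It remains to start with $(q_0,w)$, $(q_f,\Lambda)$ and $m=c|w|$.
\qed
\end{proof}

Since $\mathit{CS}_{\mathit{LIN}}\subsetneq\NTIME(n)$ \cite{Book}, the lower bound is strictly stronger than that of \cite{Moot} for $\D$. In \cite{Moot} the bound $\NTIME(n)$ is obtained for grammars over first-order linear logic.

\section{Conclusion}

The class of displacement languages now has an exact description that does not refer to logic: it is linear time on bracket automata. In particular, neither types with more than two gaps nor large branching derivations add any power. Two differences from the Lambek calculus deserve attention:
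\begin{enumerate}
\item Lambek grammars are no stronger than context-free grammars, which use the same operation of concatenation. For wrapping the analogous statement fails badly: one gap already gives all of $\NTIME(n)$.
\item Displacement languages are closed under intersection, although $\D$ has no additive connectives. In this respect $\D$ resembles the hypergraph Lambek calculus, whose grammars generate intersections using products only.
\end{enumerate}
We leave the following questions open:
\begin{enumerate}
\item Is $\mathcal D_1=\mathcal D_2$? We use the second gap only to compare two positions.
\item Is any inclusion in Theorem~\ref{th_complexity} strict? We have not identified $\mathcal D$ with a Turing machine time class.
\item Does Theorem~\ref{th_main} hold without the units $I$ and $J$? The upper bounds do, but Section~\ref{sec_lower} uses both units.
\item What is the exact power of the two other formalisms in Moot's question, hybrid type-logical grammars and the associative logic of scope?
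\end{enumerate}

\appendix
\section{Proofs}

\subsection{Theorem~\ref{th_mcfl}}\label{app_mcfl}
\begin{proof}
We use the standard binary normal form (see \cite{Seki,Kallmeyer}). Nonterminals derive tuples of nonempty words. A rule either derives a single letter, or forms a tuple by concatenating the components of two derived tuples, each component being used exactly once. A word of length $n$ has a binary derivation tree with $n$ leaves.

The automaton copies its input and parses it from the root. A \emph{task} is a nonterminal together with disjoint factors of the copy, one for each component. The factors of the current task are delimited by numbered markers.

For a binary rule, the automaton subdivides these factors by new markers as the rule prescribes. It obtains two tasks and postpones one of them. To this end it guesses a number $r\ge0$, which must be less than the number on top of a stack if the stack is nonempty. It pushes $r$ in unary, together with the postponed nonterminal. Then it replaces each marker of the postponed task by an inactive copy carrying $r$ in unary.

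For a terminal rule, it checks that the marked factor is the required letter and erases it with its markers. If the stack is empty, the automaton erases its data and accepts. Otherwise it pops a number $r$ and a nonterminal, finds the inactive markers carrying $r$ by jumps and comparisons, and reactivates them. The numbers on the stack are distinct, so the correct markers are found. Hence exactly the words of the language are accepted.

Given a derivation tree, always treat first a child with the smaller number $l$ of leaves, and take $r=\lfloor\log_2l\rfloor$. Within this child's subtree, every smaller child has at most $l/2$ leaves, so the condition on the stack holds. A node costs $O(r+1)$ steps. At most $n/2^r$ nodes have a given value $r$, since both children of such a node have at least $2^r$ leaves. The total time is $O(\sum_r(r+1)n/2^r)=O(n)$, and Theorem~\ref{th_main} applies.
\qed
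\end{proof}

\subsection{Lemma~\ref{lem_compress}}\label{app_compress}
\begin{proof}
$2\Rightarrow1$. A run does not create, delete or reorder inert symbols, and it does not change their partners. Substitute $f_i$ for the $i$-th inert symbol in all its tapes. A balanced factor contains both or neither of two partners, so it stays balanced. Hence every step remains valid.

$1\Rightarrow2$. We regard a step as deleting and creating a bounded number of symbols. Call a symbol of $x$ \emph{idle} if it is never deleted. All inert symbols are idle, and only $O(m)$ symbols that are not idle ever occur in the run. Steps do not change the partners of surviving brackets, so the partner of an idle bracket is idle.

Cut the sequence of idle symbols between two neighbours whenever another symbol stands between them at some moment. This gives $O(m)$ \emph{segments}, each of which is a factor of every tape of the run. In each segment, consider the brackets whose partners lie in other segments, and group them according to the segment of the partner. Since pairs of partners do not cross, each group is consecutive among these brackets. For the same reason, the simple graph that joins two segments when they contain partners is outerplanar. It has $O(m)$ edges, so there are $O(m)$ groups.

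Cut each segment immediately before each of its groups except the first. No pair of partners inside a segment encloses such a cut. We obtain $O(m)$ blocks $f_i$. A block either is balanced or contains exactly one group. Blocks of the second kind form pairs $f_i,f_j$ ($i<j$) whose groups are matched with each other, and then $f_if_j$ is balanced.

In all tapes of the run, replace each balanced block by $\ast$ and each pair of blocks by $[$ and $]$. The factor between the two symbols changed by $\link$ or $\unlink$ consists of whole blocks and of symbols that are not idle. Being balanced, it contains both or neither of two paired blocks, so it remains balanced. Thus we obtain a run between words $\tilde x,\tilde y$ of length $O(m)$, and $(x,y)$ is an expansion of $(\tilde x,\tilde y)$.
\qed
\end{proof}

\end{document}
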